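\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\fk}{\mathfrak k}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Contact manifolds with infinitely many toric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed symplectic manifold has only finitely many inequivalent toric
structures. We prove that the contact analogue of this theorem is false in
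every dimension $2n+1\geq5$. To do so we classify, up to contactomorphism,
the toric contact manifolds of an explicit family of moment cones, by deforming
their symplectizations into subcritical Weinstein manifolds. As an application
we obtain isolated singularities with contactomorphic links and unbounded
multiplicity.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $(N,\xi)$ be a closed connected co-oriented contact manifold of dimension
$2n+1$. A torus in its contactomorphism group has dimension at most $n+1$, and
one of dimension $n+1$ is called a \emph{toric structure}. It is \emph{good},
or of Reeb type, if its Lie algebra contains a Reeb vector field. Two toric
structures are \emph{equivalent} if they are conjugate by a contactomorphism.
We write
\[
\tau(N,\xi):=\text{number of equivalence classes of good toric structures
on $(N,\xi)$.}
\]
Good toric contact manifolds are classified equivariantly by their moment
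cones~\cite{BG,Le1}. Thus $\tau(N,\xi)$ counts the moment cones, up to
$GL(n+1,\Z)$, that become indistinguishable when the action is forgotten.

For the standard sphere one has $\tau=1$, because the topology forces the
moment cone to be an orthant. The next examples are the unit sphere bundles of
\[
\mathcal O(-p)\oplus\mathcal O(-q)\longrightarrow\C P^1\,,\qquad p,q\geq1\,.
\]
These are Boothby--Wang manifolds over Hirzebruch surfaces, and the
symplectomorphism type of the base depends only on $p+q$. Building on work of
Karshon~\cite{Ka}, Lerman~\cite{Le3} used circle bundles over Hirzebruch
surfaces to show that $\tau$ can be arbitrarily large. Boyer~\cite{Bo} then
began a systematic study of the conjugacy classes of maximal tori in
contactomorphism groups, which index the cones of his Sasaki bouquets. Further
equivalences were found by Boyer and Pati~\cite{BP}.

These works leave open the basic question: \emph{is $\tau(N,\xi)$ always
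finite?} For closed symplectic manifolds the corresponding number is finite, by
Karshon--Kessler--Pinsonnault~\cite{KKP} in dimension four and by Borisov and
McDuff~\cite{Mc} in general. In particular, lifting toric structures from a
fixed base can never produce infinitely many. The contact homology computation
of Abreu and Macarini~\cite{AM1,AM2} also points towards finiteness, since it
has the following rather direct consequence.

\begin{prop}\label{prop:finite}
If $c_1(\xi)$ is a torsion class, then $\tau(N,\xi)$ is finite.
\end{prop}

This covers dimension three, where good toric contact manifolds are lens
spaces. In this paper we show that the answer is negative in all higher
dimensions. The relevant cones are the following.

\begin{defn}\label{def:chain}
Let $n\geq2$, $k\geq2$ and $r:=n-1$. Let $b=(b_1,\dots,b_k)$, where each
$b_i=(b_{i1},\dots,b_{ir})$ is a vector of positive integers, and put $a_0:=0$
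and $a_i:=b_1+\dots+b_i\in\Z^r$. The \emph{chain cone} of $b$ is
\[
C_b:=\Big\{(s,x,u)\in\R\times\R\times\R^r\,:\ u_1,\dots,u_r\geq0\,,\
s\geq\sum_{i=0}^k\max(0,\,x-a_i\cdot u)\Big\}\,.
\]
We call $k$ its \emph{length}, and set $|b_i|:=b_{i1}+\dots+b_{ir}$ and
$g(b):=\gcd(|b_1|,\dots,|b_k|)$.
\end{defn}

Each $C_b$ is the moment cone of a simply connected good toric contact
manifold $(N_b,\xi_b)$ of dimension $2n+1$. The first main theorem says that
this contact manifold remembers very little of $b$.

\begin{theorem}\label{thm:main1}
$(N_b,\xi_b)$ is the boundary of a Weinstein domain whose critical points are
one minimum and $k$ points of index two. Two chain cones $C_b$ and $C_{b'}$ in
$\R^{n+1}$ give contactomorphic manifolds if and only if they have the same
length and $g(b)=g(b')$.
\end{theorem}

The cone, on the other hand, determines $b$ up to finitely many possibilities.
This leads to the second main theorem.

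\begin{theorem}\label{thm:main2}
\
\begin{itemize}
\item[(i)] For all $n\geq2$ and $k\geq2$ there is a contact structure on
$\#_k(S^2\times S^{2n-1})$ with $\tau=\infty$. Its contactomorphism group has
infinitely many conjugacy classes of maximal tori of dimension $n+1$.
\item[(ii)] Let $N$ be a closed simply connected $5$-manifold with
$H_2(N;\Z)\cong\Z^k$, $k\geq2$. A homotopy class of almost contact structures
on $N$ contains a contact structure with $\tau=\infty$ if and only if its first
Chern class is non-zero.
\end{itemize}
\end{theorem}

McLean~\cite{McL} proved that the multiplicity of an isolated hypersurface
singularity is determined by its link, regarded as an embedded contact
submanifold of the sphere. For general singularities, the abstract contact link
does not even give a bound.

\begin{cor}\label{cor:sing}
In every complex dimension at least three there is a sequence of isolated
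normal toric singularities whose links are all contactomorphic and whose
embedding dimensions and multiplicities tend to infinity.
\end{cor}

\begin{remark}
The method of~\cite{AM1} is to write the symplectization as a symplectic
reduction of a vector space, and to compute indices upstairs, where the data
are quadratic. We also use reduction, but with a larger presentation, in which the
symplectization is the reduction of an intersection of quadrics. The quadrics
can be deformed. The squared norm then descends to a Morse function on a
filling, and the indices that we compute are those of its critical points. The
presentation is the Gibbons--Hawking--Kronheimer description~\cite{GH,Kr} of
the $A_k$ surface, with centres that depend on $r$ additional coordinates.
\end{remark}

\begin{remark}
Subcritical fillings of certain Boothby--Wang manifolds appear in the work of
Biran--Cieliebak~\cite{BC} and Biran--Jerby~\cite{BJ}, and subcritically
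fillable contact $5$-manifolds are studied by Ding--Geiges--van
Koert~\cite{DGK}. For recent work on flexibility and rigidity of toric contact
manifolds with $c_1=0$, see Abreu--Macarini--Rocha-Neves~\cite{AMR}.

A simply connected toric contact $5$-manifold has torsion-free
$H_2$~\cite{Le2}. Among these manifolds, our results therefore leave finiteness
undecided only for the homotopy classes with $c_1\neq0$ on the two
$S^3$-bundles over $S^2$. We do not claim that every toric contact structure in
the homotopy classes of Theorem~\ref{thm:main2}(ii) has $\tau=\infty$.
\end{remark}

Section~\ref{s:toric} collects the facts that we need about toric contact
manifolds and proves Proposition~\ref{prop:finite}.
Section~\ref{s:weinstein} deals with subcritical Weinstein domains and with
Liouville structures on reduced spaces. Theorem~\ref{thm:main1} is proved in
Section~\ref{s:proof1}. Section~\ref{s:examples} gives the simplest examples
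and proves Theorem~\ref{thm:main2} and Corollary~\ref{cor:sing}.

\subsection*{Notation}
Contactomorphisms preserve co-orientations, and $\N=\{1,2,\dots\}$. The
\emph{divisibility} of a non-zero element of a finitely generated free abelian
group is the largest integer dividing it.

\section{Toric contact manifolds}
\label{s:toric}

\subsection{Good cones}

Suppose that $\T^{n+1}=\R^{n+1}/2\pi\Z^{n+1}$ acts effectively on $(N,\xi)$,
and choose an invariant contact form $\alpha$. The moment map
$\mu:N\to(\R^{n+1})^\ast$ is given by $\langle\mu,Y\rangle=\alpha(Y_N)$. The
\emph{moment cone} $C=\R_{\geq0}\cdot\mu(N)$ does not depend on $\alpha$. The
vector field $Y_N$ is the Reeb field of some contact form exactly when $Y$ is
positive on $\mu(N)$.

\begin{defn}
Let $C\subset(\R^{n+1})^\ast$ be a rational convex polyhedral cone that has
non-empty interior and contains no line. Let $\nu_1,\dots,\nu_d\in\Z^{n+1}$ be
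the primitive inward normals to its facets. The cone is \emph{good} if, for
every non-zero $p\in C$, the normals that vanish at $p$ form part of a basis of
$\Z^{n+1}$.
\end{defn}

\begin{theorem}[Banyaga--Molino, Boyer--Galicki, Lerman; see
{\cite[Theorem 2.18]{Le1}}]\label{thm:lerman}
Taking the moment cone is a bijection from closed connected good toric contact
manifolds, up to equivariant contactomorphism, to good cones.
\end{theorem}

We write $(N_C,\xi_C)$ for the manifold with moment cone $C$. A change of basis
of the torus moves $C$ by an element of $GL(n+1,\Z)$. Hence $\tau(N,\xi)$ is
the number of $GL(n+1,\Z)$-orbits of good cones $C$ with
$(N_C,\xi_C)\cong(N,\xi)$.

\subsection{Fundamental group and first Chern class}

The symplectization of $N_C$ is the reduction of $\C^d\setminus\{0\}$, at level
zero, by the kernel of the map $\T^d\to\T^{n+1}$ defined by the normals. This
description gives the following.

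\begin{prop}[{\cite{Le2}, \cite[\S2.4]{AM1}}]\label{prop:top}
Let $\mathcal N\subset\Z^{n+1}$ be the lattice spanned by the normals. Then
$\pi_1(N_C)\cong\Z^{n+1}/\mathcal N$. If this group is trivial, then
\[
H^2(N_C;\Z)\cong\operatorname{Hom}(\Lambda,\Z)\,,\qquad
\Lambda:=\Big\{m\in\Z^d\,:\ \sum_j m_j\nu_j=0\Big\}\,,
\]
and $c_1(\xi_C)$ corresponds to the homomorphism $m\mapsto\sum_jm_j$.
\end{prop}

Reducing by the identity component of the kernel gives the universal cover of
$N_C$. It is the toric contact manifold with the same cone and the same
normals, for the lattice $\mathcal N$ in place of $\Z^{n+1}$.

\subsection{Contact homology and proof of Proposition~\ref{prop:finite}}

Let $(N,\xi)$ be closed and simply connected with $c_1(\xi)=0$, and fix a
nondegenerate contact form. Consider the free graded-commutative $\Q$-algebra
on the good closed Reeb orbits, graded by $\deg=\mu_{CZ}+n-2$.
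Pardon~\cite{Pa} constructs a differential of degree $-1$ on this algebra
whose homology, as a graded algebra, depends only on $(N,\xi)$. The relation
between degrees and volume in the next proof is due to Abreu and
Macarini~\cite{AM2}.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Suppose first that $(N,\xi)\cong(N_C,\xi_C)$ is simply connected. Then
$H^2(N;\Z)$ is free, so $c_1(\xi)=0$. By Proposition~\ref{prop:top} we can
choose coordinates in which $\nu_j=(v_j,1)$ for all $j$. The convex hull
$D\subset\R^n$ of the $v_j$ is a lattice polytope that determines $C$, and its
facets correspond to the edges of $C$.

Choose $R=(v,1)$ with rationally independent coordinates and with $v$ in the
interior of $D$. By~\cite[\S5]{AM1}, $R$ is the Reeb field of a nondegenerate
contact form with exactly one simple closed orbit $\gamma_\ell$ for each facet
$\ell$ of $D$. Complete the normals $\nu_{\ell_1},\dots,\nu_{\ell_n}$ belonging
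to this facet to a basis of $\Z^{n+1}$ by a vector $\eta$, chosen so that
\[
R=\sum_{i=1}^n\beta_{\ell i}\,\nu_{\ell_i}+\beta_\ell\,\eta
\qquad\text{with }\beta_\ell>0\,.
\]
The index formula of~\cite[\S5]{AM1} then reads
\[
\deg\gamma_\ell^m=2\Big(\sum_{i=1}^n
\Big\lceil m\frac{\beta_{\ell i}}{\beta_\ell}\Big\rceil
+m\,\eta_{n+1}\Big)-2\,,\qquad m\in\N\,.
\]
The last coordinate of $R$ gives
$\sum_i\beta_{\ell i}+\beta_\ell\eta_{n+1}=1$, and therefore
\[
2m/\beta_\ell-2<\deg\gamma_\ell^m<2m/\beta_\ell+2n-2\,.
\]
So all degrees are even and non-negative, and each occurs finitely often. The
number of closed orbits of degree at most $2T$ is $T\sum_\ell\beta_\ell+O(1)$.
Now $\beta_\ell=|\det(\nu_{\ell_1},\dots,\nu_{\ell_n},R)|$ is $n!$ times the
volume of the pyramid with base $\ell$ and apex $v$. Hence
$\sum_\ell\beta_\ell=n!\vol(D)$.

Since the degrees are even, all orbits are good and the differential vanishes.
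Contact homology is thus the polynomial algebra $A$ on the closed orbits. The
number of generators of degree zero is the Krull dimension of $A_0$. For $j>0$,
the number of generators of degree $j$ is the rank of the $A_0$-module
$(A_+/A_+^2)_j$, where $A_+$ is the ideal of positive degree elements. It
follows that $\vol(D)$ depends only on $(N,\xi)$. By Lagarias and
Ziegler~\cite{LZ}, there are only finitely many $n$-dimensional lattice
polytopes of a given volume, up to integral affine equivalence. Hence
$\tau(N,\xi)$ is finite.

In general, apply this argument to the universal cover. It leaves finitely many
possibilities for the lattice $\mathcal N$ together with the normals. Each such
lattice has finitely many overlattices of index $|\pi_1(N)|$.
\end{proof}

\section{Subcritical Weinstein domains}
\label{s:weinstein}

\subsection{Domains with handles of index two}

A \emph{Weinstein domain} is a triple $(U,\lambda,\rho)$, where $U$ is a compact
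manifold, $d\lambda$ is symplectic, and $\rho$ is a Morse function with
$\partial U$ as its regular maximal level. One requires the Liouville field
$V$, defined by $\iota(V)d\lambda=\lambda$, to be gradient-like for $\rho$.
Then $\lambda|_{\partial U}$ is a contact form. The domain is
\emph{subcritical} if all critical points have index less than
$\frac12\dim U$. We use the subcritical case of the uniqueness theorem for
flexible Weinstein structures.

\begin{theorem}[Cieliebak--Eliashberg {\cite[Theorems 14.3 and 14.5]{CE}}]
\label{thm:CE}
Two subcritical Weinstein structures on a compact manifold of dimension at
least six are Weinstein homotopic, provided that their symplectic forms are
homotopic through nondegenerate $2$-forms.
\end{theorem}

By Gray's theorem, the two contact structures on the boundary are then
isotopic. The next lemma is a standard consequence; for $n=2$
compare~\cite{DGK}.

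\begin{lemma}\label{lem:handles}
Let $U$ be a Weinstein domain of dimension $2n+2\geq6$ whose critical points
are one minimum and $k$ points of index two. Let $\xi$ be the contact structure
on $\partial U$, and suppose that $c_1(\xi)$ is non-zero, of divisibility $g$.
Then $(\partial U,\xi)$ is determined up to contactomorphism by $n$, $k$ and
$g$. If $g$ is even, then $\partial U\cong\#_k(S^2\times S^{2n-1})$.
\end{lemma}

\begin{proof}
The manifold $U$ is a ball with $k$ two-handles attached. It is built from
$\partial U$ by attaching cells of dimension at least $2n\geq4$, so
$H^2(U;\Z)\to H^2(\partial U;\Z)$ is an isomorphism. This map sends $c_1(TU)$
to $c_1(\xi)$. Hence there is a basis of $H_2(U;\Z)\cong\Z^k$ on which
$c_1(TU)$ takes the values $(g,0,\dots,0)$.

By reordering, reorienting and sliding the two-handles smoothly, we can arrange
that they represent this basis. Their attaching circles form a trivial link in
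$S^{2n+1}$, because $2n+1\geq5$. Each circle has two framings, since
$\pi_1(SO(2n))=\Z/2$. The framing is detected by the value of
$w_2\equiv c_1\pmod 2$ on the corresponding basis element. Thus $U$ is a
boundary connected sum of $k$ disc bundles over $S^2$. All of them are trivial,
except for the first when $g$ is odd. This proves the last assertion. It also
shows that, if $U'$ is a second domain with the same $n$, $k$ and $g$, there is
an orientation-preserving diffeomorphism $U\to U'$ that matches the first Chern
classes.

Use this diffeomorphism to regard both Weinstein structures as living on $U$.
Up to homotopy, their symplectic forms are sections of a bundle with fibre
$SO(2n+2)/U(n+1)$, which is simply connected and has $\pi_2=\Z$. Since $U$ is
homotopy equivalent to a wedge of $2$-spheres, the only obstruction to a
homotopy between the sections lies in $H^2(U;\Z)$. Twice this obstruction is
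the difference of the first Chern classes. The group is free, so the
obstruction vanishes. Both structures are subcritical, as $2<n+1$, and
Theorem~\ref{thm:CE} applies.
\end{proof}

\subsection{Liouville structures and symplectic reduction}

Let $E$ be a Hermitian vector space, with complex structure $J$ and symplectic
form $\omega$. Put $\rho(p)=|p|^2$ and
$(\lambda_{\rm st})_p=\frac12\omega(p,\cdot)$. Let a torus $K$ with Lie algebra
$\fk$ act unitarily on $E$, with moment map $\phi:E\to\fk^\ast$ given by
$\langle\phi(p),Y\rangle=\lambda_{\rm st}(Yp)$. Let $F:E\to\C^l$ be holomorphic
and $K$-invariant. Finally, let $E^\circ$ be an invariant open set on which $K$
acts freely and $F$ is a submersion. The following is a form of K\"ahler
reduction.

\begin{lemma}\label{lem:reduction}
The map $(F,\phi)$ is a submersion on $E^\circ$. For $c\in\C^l$, put
\[
Z=E^\circ\cap F^{-1}(c)\cap\phi^{-1}(0)\qquad\text{and}\qquad X=Z/K\,.
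\]
Then $\rho$ descends to $X$, and $\lambda_{\rm st}$ descends to a form $\lambda$
with $d\lambda$ symplectic. The Liouville field of $\lambda$ is
$\frac14\nabla\rho$, for the quotient metric. In particular, the critical
points of $\rho$ on $X$ are the zeros of $\lambda$.
\end{lemma}

\begin{proof}
Fix $p\in E^\circ$. The space $\ker dF_p$ is complex and contains $\fk p$, so
it contains $J\fk p$. The action is free at $p$, so $d\phi_p$ is onto, with
kernel $(J\fk p)^\perp$. This proves the first claim.

For $p\in Z$, let $H$ be the orthogonal complement of $\fk p\oplus J\fk p$ in
$\ker dF_p$. It is a complex subspace, and $T_pZ=\fk p\oplus H$. The form
$\lambda_{\rm st}|_Z$ is invariant, and it vanishes on $\fk p$ because
$\phi(p)=0$. So it descends to $X$, and $d\lambda$ is identified with
$\omega|_H$, which is nondegenerate. Let $p^H$ be the orthogonal projection of
the vector $p$ to $H$. For $v\in H$ we have
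\[
\lambda(v)=\tfrac12\,\omega(p^H,v)\qquad\text{and}\qquad
d\rho(v)=2\langle p^H,v\rangle\,.
\]
Hence the Liouville field is $\frac12p^H$ and the gradient is $2p^H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}
\label{s:proof1}

We will construct reduced spaces $X_\eps$, for $\eps\geq0$, to which
Lemma~\ref{lem:reduction} applies. The space $X_0$ is a cone with a toric
action, and its moment cone is $C_b$. For $\eps>0$ the apex is smoothed and one
circle of symmetries is lost. A surviving circle confines the critical points
of $\rho$ to a complex surface, where they can be listed explicitly. The
contact manifold $\{\rho=1\}$ does not change for small $\eps$, so
Lemma~\ref{lem:handles} will complete the proof.

\subsection{The cone $C_b$}

In the coordinates $(s,x,u)$, let $e_1,\dots,e_r$ be the last $r$ standard
basis vectors, and put
\[
\nu_m:=(1,\,-m,\,a_0+\dots+a_{m-1})\,,\qquad m=0,\dots,k+1\,.
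\]
These primitive vectors satisfy
\begin{equation}\label{eq:relations}
\nu_{i-1}-2\nu_i+\nu_{i+1}-\sum_{j=1}^rb_{ij}e_j=0\,,\qquad i=1,\dots,k\,.
\end{equation}

\begin{lemma}\label{lem:cone}
The cone $C_b$ is good, with normals $\nu_0,\dots,\nu_{k+1},e_1,\dots,e_r$. The
manifold $N_b$ is simply connected, $H^2(N_b;\Z)\cong\Z^k$, and $c_1(\xi_b)$ is
non-zero, of divisibility $g(b)$.
\end{lemma}

\begin{proof}
Suppose that $u_1,\dots,u_r\geq0$. The numbers $x_i:=x-a_i\cdot u$ are
non-increasing in $i$, and strictly decreasing if $u\neq0$. Hence
$\sum_i\max(0,x_i)$ is the largest of the partial sums
$S_m=x_0+\dots+x_{m-1}$, $0\leq m\leq k+1$. The value of $\nu_m$ at $(s,x,u)$
is $s-S_m$, so the listed vectors define $C_b$.

None of them is redundant. For $e_j$, take $s$ large. For $\nu_m$, take all
$u_j>0$ and choose $x$ so that $x_i>0$ for $i<m$ and $x_i<0$ for $i\geq m$;
then $S_m$ is the unique largest partial sum. The cone has interior points, and
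it contains no line because the normals span $\R^{n+1}$.

Consider a non-zero point of $C_b$. If $u\neq0$, the largest partial sum occurs
for one value of $m$ or for two consecutive ones. If $u=0$ and $x\neq0$, it
occurs once. If $u=0$ and $x=0$, then $s>0$ and no $\nu_m$ vanishes. In all
cases, the vanishing normals lie in a set
$\{\nu_m,\nu_{m+1},e_1,\dots,e_r\}$, which is a basis of $\Z^{n+1}$. So $C_b$
is good, and $N_b$ is simply connected by Proposition~\ref{prop:top}.

The relations~\eqref{eq:relations} express $\nu_2,\dots,\nu_{k+1}$ successively
in the basis $\{\nu_0,\nu_1,e_1,\dots,e_r\}$. They therefore form a basis of
$\Lambda$. On the $i$-th relation, $c_1(\xi_b)$ takes the value $-|b_i|$.
\end{proof}

\subsection{A presentation by quadrics}

Let $E=\C^{k+1}\times\C^{k+1}\times\C^r$, with coordinates
$(z_0,\dots,z_k)$, $(w_0,\dots,w_k)$ and $(y_1,\dots,y_r)$. Write
$u_j=|y_j|^2$. The torus
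\[
K=\{(t_0,\dots,t_k)\in(S^1)^{k+1}\,:\ t_0\cdots t_k=1\}
\]
acts on $E$ by
\[
z_i\mapsto t_iz_i\,,\qquad w_i\mapsto t_i^{-1}w_i\,,\qquad
y_j\mapsto t_0^{a_{0j}}\cdots t_k^{a_{kj}}\,y_j\,.
\]
Its moment map $\phi$ vanishes exactly when $|z_i|^2-|w_i|^2+a_i\cdot u$ is
independent of $i$. Define the invariant holomorphic map
\[
F:E\to\C^{k+1}/\C(1,\dots,1)\,,\qquad F=[2z_0w_0,\dots,2z_kw_k]\,.
\]
Let $E^\circ$ be the set where at most one of the pairs $(z_i,w_i)$ vanishes.
On $E^\circ$ the torus $K$ acts freely and $F$ is a submersion.

Let $\theta_0=0$, and let $\theta_1,\dots,\theta_k$ be the $k$-th roots of
unity. Since $k\geq2$, their sum is zero. For $\eps\geq0$ put
\[
Z_\eps:=\{p\in E\setminus\{0\}\,:\
F(p)=-\eps[\theta_0,\dots,\theta_k]\,,\ \phi(p)=0\}\,,\qquad
X_\eps:=Z_\eps/K\,.
\]
For $\eps>0$ the origin does not satisfy the equations, so $Z_\eps$ is closed
in $E$.

It is convenient to describe $Z_\eps$ by means of the Hopf map
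\[
h:\C^2\to\R\times\C=\R^3\,,\qquad h(z,w)=(|z|^2-|w|^2,\,2zw)\,.
\]
This map is onto and satisfies $|h(z,w)|=|z|^2+|w|^2$. Over
$\R^3\setminus\{0\}$ it is a principal circle bundle for the action
$(tz,t^{-1}w)$. A non-zero point of $E$ lies in $Z_\eps$ if and only if there
is $q=(x,\zeta)\in\R\times\C$ such that
\begin{equation}\label{eq:centres}
h(z_i,w_i)=q-q_i(u)\quad\text{for }i=0,\dots,k\,,\qquad
\text{where }q_i(u):=(a_i\cdot u,\,\eps\theta_i)\,.
\end{equation}

We claim that $Z_\eps\subset E^\circ$. If the pairs with indices $i<j$ both
vanish, then $q_i(u)=q_j(u)$. The $\theta_i$ are distinct and $a_j-a_i$ has
positive entries, so $\eps=0$ and $u=0$. Then all the $q_l(u)$ equal $q$, every
pair vanishes, and the point is the origin. This proves the claim, and
Lemma~\ref{lem:reduction} now provides $(X_\eps,\lambda,\rho)$. Its complex
dimension is $(2k+2+r)-2k=n+1$.

\subsection{Critical points}

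\begin{lemma}\label{lem:critical}
For $\eps>0$, the function $\rho:X_\eps\to\R$ is proper and Morse. Its critical
points are one minimum and $k$ points of index two, and its critical values are
at most $2k\eps$.
\end{lemma}

\begin{proof}
Properness holds because $Z_\eps$ is closed. The circle that rotates all the
$y_j$ preserves $Z_\eps$, and $\lambda_{\rm st}$ takes the value $\frac12|y|^2$
on its generator. By Lemma~\ref{lem:reduction}, $\lambda$ vanishes at a
critical point. So all critical points have $y=0$.

Write $q_i=q_i(0)=(0,\eps\theta_i)$. On $\{y=0\}$, equation~\eqref{eq:centres}
gives
\[
\rho=f(q):=|q|+\sum_{i=1}^k|q-q_i|\,.
\]
The last sum is a convex function of $q$. Its gradient at $0$ is
$-(0,\sum_i\theta_i)=0$, so $f(q)\geq f(0)+|q|$. Suppose that $q$ is none of
the points $q_0,\dots,q_k$. Then $f$ is smooth at $q$, and convexity gives
\[
df_q(q)\geq f(q)-f(0)\geq|q|>0\,.
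\]
Since $h$ is a submersion away from the origin, every variation of $q$ lifts to
$Z_\eps\cap\{y=0\}$. Hence there is no critical point over such a $q$.

Now suppose that $y=0$ and $q=q_i$. The $i$-th pair vanishes, and each other
pair lies on a Hopf circle. The coordinates $(t_j)_{j\neq i}$ identify $K$ with
$(S^1)^k$, so these points form a single orbit $P_i\in X_\eps$. For $j\neq i$,
choose a smooth local section $\sigma_j$ of $h$ near $q_i-q_j\neq0$. Near
$P_i$, every orbit contains a unique point with
\[
(z_j,w_j)=\sigma_j\big(h(z_i,w_i)+q_i(u)-q_j(u)\big)
\qquad\text{for all }j\neq i\,.
\]
The remaining coordinates $(z,w,y):=(z_i,w_i,y)$ of this point form a smooth
chart centred at $P_i$. In this chart
\[
\rho=|y|^2+|z|^2+|w|^2+\sum_{j\neq i}
\Big|\big(|z|^2-|w|^2+(a_i-a_j)\cdot u\,,\
2zw+\eps(\theta_i-\theta_j)\big)\Big|\,.
\]
Thus $\rho(P_i)=\eps\sum_{j\neq i}|\theta_i-\theta_j|\leq2k\eps$. Up to terms of
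order four,
\[
\rho-\rho(P_i)=|y|^2+|z|^2+|w|^2+2\re(\bar\kappa_i\,zw)\,,\qquad
\kappa_i:=\sum_{j\neq i}\frac{\theta_i-\theta_j}{|\theta_i-\theta_j|}\,.
\]
This quadratic form is positive in $y$. In $(z,w)$ it has the eigenvalues
$1+|\kappa_i|$ and $1-|\kappa_i|$, each with multiplicity two.

We have $\kappa_0=0$, so $P_0$ is a nondegenerate minimum. For $i\geq1$, using
$k\geq2$,
\[
|\kappa_i|\geq\re(\bar\theta_i\kappa_i)
=1+\sum_{j\neq0,i}\frac{1-\re(\bar\theta_i\theta_j)}{|\theta_i-\theta_j|}>1\,.
\]
So $P_i$ is nondegenerate of index two.
\end{proof}

Fix $0<\eps_0<1/(2k)$. For $0\leq\eps\leq\eps_0$, put
$M_\eps:=\{\rho=1\}\subset X_\eps$. This is a compact regular level. For
$\eps>0$ that follows from Lemma~\ref{lem:critical}, and for $\eps=0$ from the
invariance of $Z_0$ under dilations. Equivalently, $(F,\phi,\rho)$ is a
submersion along $Z_\eps\cap\{\rho=1\}$. The $M_\eps$ are therefore the fibres
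of a proper submersion over $[0,\eps_0]$, and $\lambda$ restricts to a smooth
family of contact forms on them. The theorems of Ehresmann and Gray give a
contactomorphism
\begin{equation}\label{eq:gray}
M_0\cong M_{\eps_0}=\partial U_b\,,\qquad
U_b:=\{\rho\leq1\}\subset X_{\eps_0}\,.
\end{equation}
By Lemmas~\ref{lem:reduction} and~\ref{lem:critical}, $(U_b,\lambda,\rho)$ is a
Weinstein domain whose critical points are one minimum and $k$ points of index
two. In particular, $M_0$ is connected.

\subsection{Identification of the boundary}

\begin{lemma}\label{lem:boundary}
$(M_0,\ker\lambda)$ is contactomorphic to $(N_b,\xi_b)$.
\end{lemma}

\begin{proof}
Consider the following $r+2=n+1$ circle actions on $E$:
\begin{itemize}
\item[(a)] $z_i\mapsto\sigma z_i$ for all $i$;
\item[(b)] $(z_0,w_0)\mapsto(\sigma'z_0,\,w_0/\sigma')$;
\item[(c)] $y_j\mapsto\sigma''_jy_j$, one circle for each $j=1,\dots,r$.
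\end{itemize}
They commute with $K$ and preserve $Z_0$, $\rho$ and $\lambda_{\rm st}$. So
they define an action of $\T^{n+1}$ on $M_0$ that preserves the contact form.

By~\eqref{eq:centres}, $Z_0$ contains points with no vanishing coordinate.
Suppose that $(\sigma,\sigma',\sigma'')$ acts on such a point as some $t\in K$.
Looking at $z_0w_0$ gives $\sigma=1$. Then $t=(\sigma',1,\dots,1)$, so
$\sigma'=1$ and $t=1$. Finally $\sigma''=1$. The action on $M_0$ is therefore
effective.

Since $a_0=0$, its moment map is $\frac12(s,x,u)$, where $s:=\sum_i|z_i|^2$ and
$x$ is as in~\eqref{eq:centres}. The moment cone is thus the image of
$Z_0\cup\{0\}$ under $(s,x,u)$. In~\eqref{eq:centres} we may prescribe
$x\in\R$, $\zeta\in\C$ and $u_1,\dots,u_r\geq0$ arbitrarily. Writing
$x_i=x-a_i\cdot u$, we then have
\[
s=\frac12\sum_{i=0}^k\Big(x_i+\sqrt{x_i^2+|\zeta|^2}\,\Big)\,.
\]
As $|\zeta|$ runs over $[0,\infty)$, this takes exactly the values
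$s\geq\sum_i\max(0,x_i)$. So the moment cone is $C_b$. It contains no line, and
the moment map does not vanish on $M_0$, so the action is good. The lemma now
follows from Theorem~\ref{thm:lerman}.
\end{proof}

Lemma~\ref{lem:boundary} and~\eqref{eq:gray} prove the first assertion of
Theorem~\ref{thm:main1}. By Lemmas~\ref{lem:handles} and~\ref{lem:cone}, the
contact manifold $(N_b,\xi_b)$ is then determined by $n$, $k$ and $g(b)$.
Conversely, $k$ is the second Betti number of $N_b$ and $g(b)$ is the
divisibility of $c_1(\xi_b)$, so both are contact invariants. This completes
the proof of Theorem~\ref{thm:main1}. \qed

\section{Examples and proof of Theorem~\ref{thm:main2}}
\label{s:examples}

\subsection{A family of cones with five facets}

Take $n=k=2$ and $b=(p,q)\in\N^2$. The normals of $C_b\subset\R^3$ are
\[
(1,0,0)\,,\quad(1,-1,0)\,,\quad(1,-2,p)\,,\quad(1,-3,2p+q)\,,\quad(0,0,1)\,.
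\]
By Theorem~\ref{thm:main1}, the contact manifold depends only on $\gcd(p,q)$.
For instance, the cones with $(p,q)=(2,2m)$, $m\in\N$, all give the same
contact structure on $(S^2\times S^3)\#(S^2\times S^3)$. The determinant of the
second, third and fourth normals is $\pm2m$, so infinitely many of these cones
are pairwise inequivalent. The general case follows the same pattern.

\subsection{Counting toric structures}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
For a good cone $C$, let $\delta(C)$ be the largest absolute value of the
determinant of $n+1$ of its normals. This number is invariant under
$GL(n+1,\Z)$. By~\eqref{eq:relations}, the determinant of
$\nu_{i-1},\nu_i,\nu_{i+1}$ and the $e_l$ with $l\neq j$ is $\pm b_{ij}$. Hence
\[
\delta(C_b)\geq\max_{i,j}b_{ij}\,.
\]

Fix $n\geq2$, $k\geq2$ and $g\geq1$. For each integer $m\geq r$ choose $b(m)$
with
\begin{equation}\label{eq:sequence}
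|b_1(m)|=g(m+1)\qquad\text{and}\qquad|b_2(m)|=\dots=|b_k(m)|=gm\,.
\end{equation}
Then $g(b(m))=g$. By Theorem~\ref{thm:main1}, all the cones $C_{b(m)}$ give one
contact manifold $(N_{k,g},\xi_{k,g})$. Since $\delta(C_{b(m)})\to\infty$, they
lie in infinitely many $GL(n+1,\Z)$-orbits. Therefore
\[
\tau(N_{k,g},\xi_{k,g})=\infty\,.
\]
For even $g$, Lemma~\ref{lem:handles} gives
$N_{k,g}\cong\#_k(S^2\times S^{2n-1})$. This proves (i).

For (ii), fix an almost contact structure on $N$, with first Chern class $c$,
and use it to orient $N$. If $c=0$, Proposition~\ref{prop:finite} shows that
$\tau$ is finite for every contact structure in its homotopy class.

Suppose that $c\neq0$, and let $g$ be its divisibility. There is an isomorphism
$H_2(N;\Z)\to H_2(N_{k,g};\Z)$ under which $c$ corresponds to $c_1(\xi_{k,g})$.
It also matches the classes $w_2$, which are the reductions of these classes
modulo two. By Barden's theorem~\cite{Ba}, for closed oriented simply connected
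$5$-manifolds with torsion-free $H_2$, any such isomorphism is induced by an
orientation-preserving diffeomorphism. The pull-back of $\xi_{k,g}$ is then a
contact structure on $N$ with $\tau=\infty$ and first Chern class $c$. On a
closed oriented simply connected $5$-manifold, almost contact structures are
determined up to homotopy by their first Chern class~\cite[\S8.1]{Ge}. So this
contact structure lies in the given homotopy class.
\end{proof}

\subsection{Links of singularities}

\begin{proof}[Proof of Corollary~\ref{cor:sing}]
We use standard facts about affine toric varieties, for which
see~\cite{CLS}. The variety $Y_b=\operatorname{Spec}\C[C_b\cap\Z^{n+1}]$ is
normal and Cohen--Macaulay, of dimension $n+1$. It is smooth away from its
fixed point, because $C_b$ is good. Its embedding dimension at that point is
the number of indecomposable elements $m_1,\dots,m_e$ of the semigroup
$C_b\cap\Z^{n+1}$. The corresponding monomials $\chi_1,\dots,\chi_e$ embed
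$Y_b$ equivariantly in $\C^e$, and the moment map
$\frac12\sum_l|\chi_l|^2m_l$ has image $C_b$. By Theorem~\ref{thm:lerman}, the
link of $Y_b$ is $(N_b,\xi_b)$.

Fix $j$, and let $u$ be the $j$-th standard basis vector of $\Z^r$. For each
integer $x$ with $0\leq x\leq a_{kj}$, consider the lattice point
\[
\Big(\sum_{i=0}^k\max(0,\,x-a_{ij})\,,\ x\,,\ u\Big)\in C_b\,.
\]
Choose $1\leq i\leq k$ with $a_{i-1,j}\leq x\leq a_{ij}$. The point lies on the
facet with normal $\nu_i$, and this facet meets $\{u=0\}$ only at the origin.
If the point is a sum of two elements of $C_b\cap\Z^{n+1}$, then both lie on
this facet and one of them has $u=0$. That summand is zero, so the point is
indecomposable. It follows that
\[
e\geq\sum_{j=1}^r(a_{kj}+1)>|b_1|+\dots+|b_k|\,.
\]
By Abhyankar's inequality~\cite{Ab}, a Cohen--Macaulay local ring of dimension
$n+1$ and embedding dimension $e$ has multiplicity at least $e-n$. Along the
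sequence~\eqref{eq:sequence}, both the embedding dimension and the multiplicity
therefore tend to infinity, while the link is always $(N_{k,g},\xi_{k,g})$.
\end{proof}

\end{document}
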